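# The general solution of the Lamé and Bourlet type equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The general solution of the $n$-dimensional Bourlet equations is obtained as a ratio of Fredholm series. Their kernel is explicit and contains $n(n-1)$ arbitrary functions of one variable and $n$ constants. Every smooth local solution comes from exactly one set of these data, and for real data the formula has no singularities in $\mathbb R^n$. The Lamé equations are solved in the same way.

## 1 Introduction

Orthogonal coordinates in spaces of constant curvature are among the oldest sources of integrable equations. Consider a diagonal metric $\sum_{i=1}^n\beta_i^2\,dz_i\otimes dz_i$, $n\ge2$, and write $\partial_i=\partial/\partial z_i$. The *Lamé coefficients* $\beta_i$ determine the *rotation coefficients* $\gamma_{ij}$ through
$$\partial_i\beta_j=\gamma_{ij}\beta_i,\qquad i\ne j.\tag{1.1}$$
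The metric has constant curvature $K$ exactly when
$$\partial_k\gamma_{ij}=\gamma_{ik}\gamma_{kj},\qquad i,j,k\ \text{distinct},\tag{1.2}$$
$$\partial_i\gamma_{ij}+\partial_j\gamma_{ji}+\sum_{k\ne i,j}\gamma_{ki}\gamma_{kj}+K\beta_i\beta_j=0,\qquad i\ne j.\tag{1.3}$$
These are the *Lamé equations* for $K=0$ and, in the terminology of [1], the *Bourlet type equations* for $K=1$. All functions below are smooth and may be complex valued. Thus curvature $-1$ corresponds to $K=1$ with imaginary $\beta_i$.

The most interesting reduction is
$$\sum_i\beta_i^2=c,\tag{1.4}$$
with a constant $c$. For $K=1$ it gives the multidimensional sine-Gordon ($c\ne0$) and Liouville ($c=0$) equations. For $K=0$ it gives the multidimensional wave equation. Where no $\beta_i$ vanishes, differentiating (1.4) yields
$$\partial_i\beta_i=-\sum_{k\ne i}\gamma_{ik}\beta_k,\tag{1.5}$$
and comparing the two expressions for $\partial_i\partial_j\beta_i$ yields
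$$\partial_i\gamma_{ji}+\partial_j\gamma_{ij}+\sum_{k\ne i,j}\gamma_{ik}\gamma_{jk}=0.\tag{1.6}$$
We call (1.1)–(1.3), (1.5), (1.6) the *constrained system*. It implies (1.4) and still makes sense at zeros of the $\beta_i$.

The classical count, recalled in [1], says that the general solution of the Bourlet system involves $n(n-1)$ functions of one variable and $n$ constants. Razumov and Saveliev [1] pointed out that no explicit form was known in higher dimensions. They found a family of products of Jacobi functions with $2n$ constants and, without (1.4), families with $n$ arbitrary functions.

Several larger classes have been constructed. Bäcklund transformations [2] give solitons, and Ferus and Pedit [3] obtained the solutions of finite type. Inverse scattering [4, 5, 6] treats data decaying along a line. The Cartan–Kähler theorem covers all analytic local solutions but supplies no formula, see [7]. For $n=2$ there is Krichever's analogue of d'Alembert's formula [8]. Its extension by Brander and Dorfmeister [9] reduces the curved problem to the flat one, which for $n\ge3$ is still a nonlinear overdetermined system. For the Lamé equations without (1.4), Zakharov's dressing [10] gives solutions with $n(n-1)/2$ functions of two variables.

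In the present paper we give a formula, (2.13), with exactly the classical number of free data, for every $n$ and $c$. We prove that it produces every smooth local solution of the constrained system, and every solution on $\mathbb R^n$, exactly once. No decay, analyticity, smallness or genericity is assumed. To our knowledge no such formula was available for $n\ge3$. It is explicit in the sense that it consists of convergent series of quadratures of the free functions. For real data we bound its denominator from below on all of $\mathbb R^n$. As a consequence we represent by free functions all local isometric immersions of the Lobachevsky space $L_n$ in $\mathbb R^{2n-1}$. Section 3 treats $K=0$, and both systems without (1.4).

The method has several precedents. The linear problem is of the type used by Terng [5], and the resolvent identities are those of the dressing method [10], here on finite intervals. Equation (2.15) is a matrix analogue of Simon's $A$-equation [11]. Other inverse problems without decay are Domrin's local holomorphic theory [12] and Sakhnovich's Weyl theory for the $N$-wave equation [13].

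## 2 Bourlet type equations

In this section we solve the constrained system with $K=1$.

**Zero curvature representation.** Let the indices $a,b,d$ run from $-n$ to $n$, and let $e_a$ be the standard basis of $\mathbb C^{2n+1}$. Put
$$E_d=e_de_d^T,\qquad Je_a=e_{-a},\qquad A_i=E_i-E_{-i}.$$
For any $w\in\mathbb R^n$ we set $w_{-i}=-w_i$ and $w_0=0$, so that $\sum_iw_iA_i=\operatorname{diag}(w_a)$. Collect the unknowns in the matrix $V$ whose only nonzero entries are
$$V_{\epsilon i,\delta j}=\tfrac12(\delta\gamma_{ij}+\epsilon\gamma_{ji}),\qquad V_{\epsilon i,0}=V_{0,\epsilon i}=\epsilon\beta_i/\sqrt2,\tag{2.1}$$
where $i\ne j$ and $\epsilon,\delta=\pm1$. The matrices of this form are precisely those with zero diagonal and
$$V^T=V,\qquad JVJ=-V.\tag{2.2}$$
Put $U_i=[V,A_i]$ and $v=Ve_0$, and consider the linear problem
$$\partial_iy=(\lambda A_i+U_i)y.\tag{2.3}$$
With $y_0=u$ and $y_{\pm i}=(p_i\pm q_i)/\sqrt2$ it reads
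$$\begin{gathered}\partial_iu=\beta_ip_i,\qquad \partial_ip_j=\gamma_{ji}p_i,\qquad \partial_iq_j=\gamma_{ij}q_i\quad(j\ne i),\\ \partial_ip_i=-\sum_{k\ne i}\gamma_{ki}p_k-\beta_iu+\lambda q_i,\qquad \partial_iq_i=-\sum_{k\ne i}\gamma_{ik}q_k+\lambda p_i.\end{gathered}\tag{2.4}$$
Since $[A_i,U_j]=[A_j,U_i]$, its compatibility does not depend on $\lambda$. At $\lambda=0$ the equations for $(u,p)$ are compatible exactly when (1.1)–(1.3) hold, and those for $q$ exactly when (1.2) and (1.6) hold. The vector $v$ corresponds to $(u,p,q)=(0,0,\beta)$. Hence the constrained system is equivalent to
$$\partial_jU_i-\partial_iU_j+[U_i,U_j]=0,\qquad \partial_iv=U_iv.\tag{2.5}$$

**The convolution ring.** Call a smooth function of $s\in\mathbb R$ a *kernel*. Multiply kernels by
$$(f*h)(s)=\int_0^sf(s-r)h(r)\,dr,$$
and adjoin a unit. The resulting ring is commutative. Products, inverses and exponentials of kernels are taken in this ring whenever the arguments are not displayed. Everything below applies equally on an interval containing $0$.

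Let $\ell$ be the kernel identically equal to $1$. It plays the role of $\lambda^{-1}$. Multiplication by $\ell$ is injective, and $\ell^{m+1}$ is the kernel $s^m/m!$. The map $\check f(s)=-f(-s)$ defines a ring automorphism with $\check\ell=-\ell$.

A product of $m$ kernels bounded by $C$ is bounded by $C^m|s|^{m-1}/(m-1)!$. Its derivatives obey similar bounds, because $(f*h)'=f(0)h+f'*h$. So kernels can be substituted into any power series, in any number of variables, which converges near the origin. Identities between such series are preserved.

Apply this to the local inverse of the analytic map $(X,Y)\mapsto e^X(1+Y)$, where the matrix $X$ has zero diagonal and $Y$ is diagonal. It follows that every matrix of the form $1+\text{kernel}$ factorises uniquely as
$$(\exp X)(1+Y),\tag{2.6}$$
where $X$ is a kernel with zero diagonal and $Y$ is a diagonal kernel.

The group of matrices $1+\text{kernel}$ has two automorphisms that we shall need:
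$$\sigma_1(M)=J(M^T)^{-1}J,\qquad \sigma_2(M)=J\check MJ.$$

**The formula.** The *data* are $n$ constants $\beta_i^0$ and $n(n-1)$ arbitrary kernels $\xi_{ij}$, $\xi_{i,-j}$, $1\le i<j\le n$. Complete the latter to a matrix $\xi$ by
$$\xi_{ab}(s)=\xi_{ba}(-s)=-\xi_{-b,-a}(s),\qquad \xi_{ab}=0\ \text{ if }|a|=|b|\text{ or }ab=0.\tag{2.7}$$
The first two equalities say that $\sigma_1$ and $\sigma_2$ fix $\exp\xi$.

Let $N$ be the matrix (2.1) with $\gamma=0$ and $\beta=\beta^0$. Put $v^0=Ne_0$ and $c=\sum_i(\beta_i^0)^2$, so that $Nv^0=ce_0$. Define $g$ and the matrix kernels $f,h$ by
$$g=\exp(\theta N)\exp\xi=1+f,\qquad g^{-1}=1+h,\qquad \theta(s)=\frac{\sinh\sqrt c\,s}{\sqrt c\,s},\tag{2.8}$$
with $\theta=\ell$ for $c=0$. Both automorphisms fix $\exp(\theta N)$, hence also $g$. Moreover $\theta=\sum_mc^m\ell^{2m+1}/(2m+1)$, that is, $\tanh(\sqrt c\,\theta)=\sqrt c\,\ell$. Therefore
$$ge_0=\exp(\theta N)e_0=(1-c\ell^2)^{-1/2}(e_0+\ell v^0).\tag{2.9}$$
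This identity is what will enforce (1.4). Now set
$$F(s,t)=f(s-t)+\int_0^sh(r)f(s-t-r)\,dr.\tag{2.10}$$

For $x\in\mathbb R^{2n+1}$ let $F$ act on vector functions by
$$(FY)_a(s)=\sum_b\int_0^{x_b}F_{ab}(s,t)Y_b(t)\,dt,$$
the integrals being oriented. The Fredholm determinant of $1-F$ is
$$\tau(x)=\sum_{m\ge0}\frac{(-1)^m}{m!}\sum_{a_1,\dots,a_m}\int_0^{x_{a_1}}\!\!dt_1\cdots\int_0^{x_{a_m}}\!\!dt_m\ \det\big[F_{a_\mu a_\nu}(t_\mu,t_\nu)\big].\tag{2.11}$$
The first minor $D_{ab}(s,t)$ is the same series with the determinant replaced by
$$\det\begin{bmatrix}F_{ab}(s,t)&F_{aa_\nu}(s,t_\nu)\\ F_{a_\mu b}(t_\mu,t)&F_{a_\mu a_\nu}(t_\mu,t_\nu)\end{bmatrix}.$$
Rescaling all intervals to $[0,1]$ puts us in the setting of classical Fredholm theory. By Hadamard's inequality both series converge locally uniformly with all derivatives. Where $\tau\ne0$, the inverse of $1-F$ is $1+R$ with $R=D/\tau$. Differentiating the equation $R=F+FR$ and the series (2.11) gives
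$$\frac{\partial R_{ab}(s,t)}{\partial x_d}=R_{ad}(s,x_d)R_{db}(x_d,t),\qquad \frac{\partial\log\tau}{\partial x_d}=-R_{dd}(x_d,x_d).\tag{2.12}$$

Finally put $x_{\pm i}=\pm z_i$ and $x_0=0$, and define
$$\boxed{\ \beta_i=\frac{\sqrt2\,D_{i0}(z_i,0)}{\tau},\qquad \gamma_{ij}=\frac{D_{ij}(z_i,z_j)-D_{i,-j}(z_i,-z_j)}{\tau}.\ }\tag{2.13}$$
We consider these functions on the open star-shaped neighbourhood of the origin
$$\Omega=\{z\in\mathbb R^n:\ \tau(tz)\ne0\text{ for }0\le t\le1\}.$$

**The formula gives solutions.** From (2.10) we have $F(0,t)=f(-t)$ and $F(s,0)=-h(s)$, and therefore
$$(\partial_s+\partial_t)F(s,t)=-F(s,0)F(0,t).$$
Keep the $x_a$ independent for the moment, and let $Y=Y^0+FY$. Integration by parts gives
$$(FY)'(s)=(FY')(s)-\sum_dF(s,x_d)E_dY(x_d)+F(s,0)Y^0(0).$$
Consequently
$$Y'+\sum_dR(\cdot,x_d)E_dY(x_d)=(1+R)\big[(Y^0)'+F(\cdot,0)Y^0(0)\big].\tag{2.14}$$
For $Y^0=F(\cdot,t)$ we have $Y=R(\cdot,t)$, and the right side equals $-\partial_tR$.

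Define $\chi_{ab}(x,s)=R_{ab}(x_a,x_b-s)$, and let $V$ now denote the off-diagonal part of $\chi(x,0)$. By (2.12) and (2.14), $\sum_d\partial\chi/\partial x_d=0$. For $d\ne a$, (2.12) gives
$$\partial\chi_{ab}/\partial x_d=V_{ad}\chi_{db}-\delta_{db}\,\partial_s\chi_{ab}.$$
Together these relations say that $\partial\chi/\partial x_d=[E_d,\partial_s\chi]+[V,E_d]\chi$.

Now restrict to $x_a=z_a$. For a direction $w\in\mathbb R^n$ write $\partial=\sum w_i\partial_i$ and $A=\operatorname{diag}(w_a)$. Then
$$\partial\chi=[A,\partial_s\chi]+U\chi,\qquad U=[\chi|_{s=0},A].\tag{2.15}$$
In terms of $M=1+\chi$, the two relations (2.15) are equivalent to the single relation
$$\ell(\partial M-UM)=[A,M]\tag{2.16}$$
with $U$ independent of $s$. At $z=0$ we have $M=g$.

We need a uniqueness property. Along a ray $z=tw$, a solution of (2.15) is determined in the triangle $|s|+\kappa t\le L$, where $\kappa=\max|w_a-w_b|$, by its values at $t=0$. Indeed, let $\Delta(t)$ be the maximal difference of two solutions on the section of the triangle at time $t$. Integrating each entry along its characteristic gives $\Delta(t)\le C\int_0^t\Delta$, so $\Delta=0$.

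We now check (2.2) and (2.5) on $\Omega$.

First, since $JAJ=-A$, the matrices $\sigma_1(M)$ and $\sigma_2(M)$ satisfy (2.16) with $U$ replaced by $-JU^TJ$ and $JUJ$ respectively. Both equal $g$ at the origin, so by uniqueness both equal $M$. Evaluating the kernels at $s=0$ gives (2.2). Thus $V$ has the form (2.1), with $\beta$ and $\gamma$ given by (2.13).

Second, put $L_i=A_i+\ell U_i$, so that $\ell\,\partial_iM=L_iM-MA_i$. Equality of the mixed derivatives gives
$$\big(\ell^2(\partial_jU_i-\partial_iU_j)+[L_i,L_j]\big)M=0.$$
As $[L_i,L_j]=\ell^2[U_i,U_j]$, this is the first equation in (2.5).

Third, write $Me_0=M_{00}(e_0+\varphi)$. Then $\varphi=\ell(v+\eta)$ with $\eta=\partial_s\varphi$. Since $e_0^TU=v^TA$, the zeroth column of (2.16) becomes
$$\ell\,\partial\varphi=A\varphi+\ell U(e_0+\varphi)-\ell(e_0+\varphi)\,v^TA\varphi.$$
Use $Ue_0=-Av$ and $v^TAv=0$, and cancel one factor $\ell$:
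$$\ell\,\partial(v+\eta)=A\eta+\ell U(v+\eta)-\ell(e_0+\varphi)\,v^TA\eta.\tag{2.17}$$
Differentiating in $s$ gives the linear homogeneous equation
$$\partial\eta=A\,\partial_s\eta+U\eta-(e_0+\varphi)\,v^TA\eta.$$
By (2.9), $\eta=0$ at $z=0$. The convolution involves only the interval between $0$ and $s$, so the preceding estimate in triangles applies and gives $\eta=0$ on $\Omega$. Then (2.17) gives $\partial v=Uv$ in every direction.

Thus (2.13) solves the constrained system on $\Omega$, and $\beta_i(0)=\beta_i^0$.

**The denominator.** By (2.12), $\partial\log\tau=-\operatorname{tr}(A\chi|_{s=0})$. This vanishes at $z=0$, because $f(0)=N+\xi(0)$ has zero diagonal. Differentiating again with the help of (2.15), we get
$$\begin{aligned}\partial^2\log\tau&=\tfrac12\sum_{a,b}(w_a-w_b)^2V_{ab}^2\\ &=\sum_iw_i^2\beta_i^2+\tfrac12\sum_{i<j}\big[(w_i-w_j)^2(\gamma_{ij}+\gamma_{ji})^2+(w_i+w_j)^2(\gamma_{ij}-\gamma_{ji})^2\big].\end{aligned}\tag{2.18}$$

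Call the data *real* if $\xi$ is real and the vector $\beta^0$ is either real or purely imaginary. In the second case, conjugation by $1+(\mathrm i-1)E_0$ makes $N$, $g$ and $F$ real. In both cases $\tau$ and $\gamma$ are real, and $\beta$ is real or imaginary together with $\beta^0$. Integrating (2.18) along rays and using (1.4), we obtain on $\Omega$
$$\tau(z)\ge1\quad(\beta^0\text{ real}),\qquad \tau(z)\ge\exp\Big(-\frac{|c|}2\max_iz_i^2\Big)\quad(\beta^0\text{ imaginary}).\tag{2.19}$$
Since $\tau$ is continuous on $\mathbb R^n$, it cannot have a first zero on any ray. Hence $\Omega=\mathbb R^n$ for all real data.

**Every solution is obtained.** Let $V$ be any solution of (2.2), (2.5) near the origin. Restrict it to the line $z=tw$, $|t|\le T$, with $w=(1,2,\dots,n)$, so that $w_a=a$. With $U(t)=[V(t),A]$ given, (2.15) is a linear problem for $\chi(t,s)$. Under the condition $\chi_{aa}(0,s)=0$ it is equivalent, in the rhombus $|t|+|s|\le T$, to
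$$\begin{aligned}\chi_{ab}(t,s)&=V_{ab}\Big(t+\frac s{a-b}\Big)-\frac1{a-b}\int_0^s(U\chi)_{ab}\Big(t+\frac{s-r}{a-b},\,r\Big)dr,\quad a\ne b,\\ \chi_{aa}(t,s)&=\int_0^t(U\chi)_{aa}(r,s)\,dr.\end{aligned}\tag{2.20}$$

Since $U$ has zero diagonal, the second line expresses the diagonal entries through the others. Substituting it into the first line gives a Volterra system in $s$. The $m$-th term of its Neumann series contains an integral over a simplex of volume $|s|^m/m!$. After rescaling the integrations to a fixed domain, the integrand is a product of $O(m)$ factors. Each is a linear form in $(t,s)$ with coefficients bounded by $1$, or an entry of $U$ or $V$ evaluated at such a form. So the derivatives of order $j$ of this term are $O(m^jC^m/m!)$, and (2.20) has a unique solution, which is smooth.

The columns in (2.20) decouple. Since $\partial v=Uv$, the zeroth column is $\chi e_0=v(t)$, that is,
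$$Me_0=e_0+\ell v.\tag{2.21}$$

Let $\tilde M$ be another solution of (2.16) in the rhombus with the same $U$. Then $G=M^{-1}\tilde M$ satisfies $\ell\,\partial G=[A,G]$. Its off-diagonal entries vanish at $s=0$ and are constant along the characteristics, so they vanish. Its diagonal entries do not depend on $t$. Thus the solutions of (2.16) are exactly the matrices $MG$ with $G$ diagonal and independent of $t$.

Form $N$ and $\theta$ from $\beta^0=\beta(0)$. By (2.6), exactly one of these solutions has at $t=0$ the form $\exp(\theta N)\exp\xi$ with $\xi$ of zero diagonal. Call it the *normalised* solution.

By (2.2), $JUJ=-JU^TJ=U$. Hence $\sigma_1$ and $\sigma_2$ send the normalised solution to a normalised solution, and therefore fix $\exp\xi$. By (2.21) and the second equality in (2.9), $(\exp\xi)e_0$ is a scalar multiple of $e_0$. Taking the logarithm, so is $\xi e_0$. As $\xi_{00}=0$, we get $\xi e_0=0$. Together these facts give (2.7).

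We have thus attached data $(\beta^0,\xi)$ to the solution $V$. If $V$ was itself given by (2.13), the matrix $M$ constructed there is normalised, so we recover the original data. Different data therefore give different solutions.

It remains to show that the solution $\hat V$ given by (2.13) for these data equals $V$. If $\xi$ is defined only on an interval, extend it smoothly preserving (2.7); this does not affect $\hat V$ near the origin. By the uniqueness property of (2.15), $\hat V=V$ on the line $tw$ near $0$.

Take any $z$ with $\max|z_i|\le1/2$. At the points $tw+t'z$, the first equation in (2.5) gives
$$\partial_{t'}V_{ab}=\frac{z_a-z_b}{a-b}\,\partial_tV_{ab}+(\text{a quadratic form in }V),$$
and the same holds for $\hat V$. The characteristic speeds do not exceed $1$. Integration along characteristics and Gronwall's inequality show that $\hat V=V$ on the triangle
$$\Delta_T=\{tw+t'z:\ t'\ge0,\ |t|+t'\le T\}$$
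for small $T$, uniformly in $z$. These triangles cover a neighbourhood of the origin.

Suppose now that $V$ is defined on $\mathbb R^n$. Then (2.20) is solvable on $\mathbb R^2$, and $\xi$ is defined on $\mathbb R$. The same argument gives $\hat V=V$ on every triangle $\Delta_T$ free of zeros of $\tau$. If the supremum $T_*$ of such $T$ were finite, (2.18) would bound $\log\tau$ on $\Delta_T$ uniformly for $T<T_*$. Then $\tau$ would have no zeros on $\Delta_{T_*}$, nor on a slightly larger triangle, which is a contradiction. So $\tau$ has no zeros and $\hat V=V$ everywhere.

Finally, if $\gamma$ is real and $\beta$ is real or imaginary, all steps of the construction are real, after the conjugation used above. Then $\xi$ is real. We have proved the following.

**Theorem 1.** *Let $K=1$. For any data, formula (2.13) solves the constrained system on $\Omega$, with $\beta(0)=\beta^0$. It gives one-to-one correspondences between:*

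1. *germs of data at $s=0$ and germs of smooth solutions at $z=0$;*
2. *data for which $\tau$ has no zeros in $\mathbb R^n$ and smooth solutions on $\mathbb R^n$;*
3. *all real data and all smooth solutions on $\mathbb R^n$ with $\gamma$ real and $\beta$ real or imaginary.*

*In the last case $\tau$ satisfies (2.19).*

**Geometrical interpretation.** The same resolvent solves the linear problem (2.3). For $\lambda\in\mathbb C$ and an initial vector $y^0$, put
$$Y^0(s)=\Big(e^{\lambda s}+\int_0^se^{\lambda(s-r)}h(r)\,dr\Big)y^0,\qquad y_a=\big[(1+R)Y^0\big]_a(x_a).\tag{2.22}$$
Here $(Y^0)'+F(\cdot,0)Y^0(0)=\lambda Y^0$. So (2.12) and (2.14) give $\partial y_a/\partial x_d=V_{ad}y_d$ for $d\ne a$, and $\sum_d\partial y/\partial x_d=\lambda y$. On setting $x_a=z_a$ we obtain (2.3).

Take real data with $c=-1$, and write $\beta_i=\mathrm i\alpha_i$. In (2.4) put $\lambda=\mathrm i$, $u=\mathrm iX$ and $q_j=\mathrm i(Q_j+\alpha_jX)$. The system becomes real:
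$$\begin{gathered}\partial_iX=\alpha_ip_i,\qquad \partial_ip_j=\gamma_{ji}p_i,\qquad \partial_iQ_j=\gamma_{ij}Q_i-\alpha_i\alpha_jp_i\quad(j\ne i),\\ \partial_ip_i=-\sum_{k\ne i}\gamma_{ki}p_k-Q_i,\qquad \partial_iQ_i=-\sum_{k\ne i}\gamma_{ik}Q_k+(1-\alpha_i^2)p_i.\end{gathered}\tag{2.23}$$
Let $X,p_i,Q_i$ take values in $\mathbb R^{2n-1}$, with initial values satisfying
$$p_i\cdot p_j=\delta_{ij},\qquad p_i\cdot Q_j=0,\qquad Q_i\cdot Q_j=\delta_{ij}-\alpha_i\alpha_j.\tag{2.24}$$
The vector $\sum\alpha_jQ_j$ is constant, hence zero. We may therefore replace $Q_i$ in the equation for $\partial_ip_i$ by $\sum_j(\delta_{ij}-\alpha_i\alpha_j)Q_j$. The system for $(p,Q)$ then has a skew-symmetric matrix and the scalar solution $(0,\alpha)$. It follows that (2.24) holds everywhere. Thus $X:\mathbb R^n\to\mathbb R^{2n-1}$ induces the metric $\sum\alpha_i^2\,dz_i\otimes dz_i$, which has curvature $-1$ wherever no $\alpha_i$ vanishes.

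Conversely, by the theorem of Cartan and Moore [14], see also [2], any smooth isometric immersion of a domain of $L_n$ in $\mathbb R^{2n-1}$ has local curvature coordinates with $\sum\alpha_i^2=1$, in which its Gauss–Weingarten equations are (2.23), (2.24). Hence *every such immersion is locally given by (2.22), with $n(n-1)$ free real functions of one variable*. The global map $X$ may have singular points, so this says nothing about immersing the complete space $L_n$.

**Examples.** To first order in the data, (2.13) is d'Alembert's formula
$$\gamma_{ij}=\xi_{ij}(z_i-z_j)-\xi_{i,-j}(z_i+z_j).$$

For $\xi=0$ and $\beta^0=(\sqrt c,0,\dots,0)$, only the indices $0,\pm1$ occur in $F$. Then $\gamma=0$ and $\beta=\beta^0$, and (2.18) gives $\tau=e^{cz_1^2/2}$. So the bounds (2.19) are attained.

For $\xi=0$ and $c=0$ we have $N^3=0$ and $F(s,t)=N-\frac12(s+t)N^2$. The series terminate and give
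$$\tau=\Big(1+\tfrac14\sum_j(\beta_j^0z_j)^2\Big)^2,\qquad \beta_i=\frac{\beta_i^0}{1+\frac14\sum_j(\beta_j^0z_j)^2}.$$
This is the metric of the complex sphere in the stereographic coordinates $\beta_j^0z_j$.

## 3 Lamé equations

Consider first the constrained system with $K=0$. Its equations for $\gamma$ are those of Section 2 with $\beta=0$. The remaining equations (1.1) and (1.5) form the linear problem (2.4) with $\lambda=0$ and $(u,p,q)=(0,0,\beta)$. Its solution is determined by its value at the origin and is given by (2.22). Theorem 1 therefore implies the following.

**Theorem 2.** *Let $K=0$. Replace $g$ in (2.8) by $\exp\xi$, define $\gamma_{ij}$ by (2.13), and put $\beta_i=\sqrt2\,y_i$, where $y$ is given by (2.22) with $\lambda=0$ and $y^0=v^0$. Then the three correspondences of Theorem 1 hold for the constrained system, and $\tau\ge1$ for real $\xi$.*

We now drop condition (1.4). Keeping $K$ arbitrary costs nothing, so we treat the Bourlet type equations at the same time. The construction is a finite interval version of the dressing of [10]. The additional quadratic terms in the kernel compensate for the endpoint $0$.

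Take arbitrary smooth functions $\mu_i(t)$, $\psi_{ij}(t)$ and $\Lambda_{ij}(s,t)=-\Lambda_{ji}(t,s)$, with $\psi_{ii}=0$ and $\Lambda_{ii}=0$. Define the $n\times n$ kernel
$$F_{ij}(s,t)=\psi_{ij}(t)+\int_0^s\Big[\Lambda_{ij}(r,t)-\tfrac12\sum_k\psi_{ki}(r)\psi_{kj}(t)-\tfrac K2\mu_i(r)\mu_j(t)\Big]dr.\tag{3.1}$$
Let $R=D/\tau$ be its resolvent on the $n$ intervals from $0$ to $z_i$. Put
$$\gamma_{ij}=R_{ij}(z_i,z_j),\qquad \beta_j=B_j(z_j),\qquad B_j(t)=\mu_j(t)+\sum_k\int_0^{z_k}\mu_k(r)R_{kj}(r,t)\,dr.\tag{3.2}$$
We use the notation $\gamma_{ij}$ for $i=j$ as well. Equations (1.1) and (1.2) follow at once from (2.12).

Denote by a dot the derivative in the first argument. By (3.1),
$$\dot F_{ij}(s,t)+\dot F_{ji}(t,s)+\sum_kF_{ki}(0,s)F_{kj}(0,t)+K\mu_i(s)\mu_j(t)=0.$$
Compose this kernel with $1+R$ on the right and with the transpose of $1+R$ on the left. Use $F(1+R)=R$ and $\dot F(1+R)=\dot R$. The two terms containing both $R$ and $\dot R$ add up to $\sum_k\int_0^{z_k}\partial_r\big(R_{ki}(r,s)R_{kj}(r,t)\big)dr$. Hence
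$$\dot R_{ij}(s,t)+\dot R_{ji}(t,s)+\sum_kR_{ki}(z_k,s)R_{kj}(z_k,t)+KB_i(s)B_j(t)=0.\tag{3.3}$$
By (2.12), for $i\ne j$,
$$\partial_i\gamma_{ij}=\dot R_{ij}(z_i,z_j)+\gamma_{ii}\gamma_{ij}.\tag{3.4}$$
So (3.3) at $s=z_i$, $t=z_j$ is equation (1.3). Thus (3.2) is a solution wherever $\tau\ne0$.

To see that all local solutions arise, we use the Goursat form of the equations, compare [15]. Put $\rho_{ij}=\frac12(\partial_i\gamma_{ij}-\partial_j\gamma_{ji})$. Equations (1.1)–(1.3) express $\partial_k\beta_j$ and $\partial_k\gamma_{ij}$ for $k\ne j$, and $\partial_k\rho_{ij}$ for $k\ne i,j$, as polynomials in $\beta,\gamma,\rho$.

Call the values of $\beta_j$ and $\gamma_{ij}$ on the $z_j$-axis, and of $\rho_{ij}$ on the $(z_i,z_j)$-plane, the *Goursat data*. If two solutions have the same Goursat data, their maximal difference $\Delta$ on the cube $|z_i|\le\varepsilon$ satisfies $\Delta\le C\varepsilon\Delta$. They therefore coincide near the origin.

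Expand $R$ in its Neumann series. By (3.1), (3.2) and (3.4), the Goursat data of the solution (3.2) are
$$\Xi+\mathcal N(\Xi),\qquad \Xi=(\mu,\psi,\Lambda),$$
where every term of $\mathcal N$ contains at least one integration. For the product $\gamma_{ii}\gamma_{ij}$ this uses $\psi_{ii}=0$. There are at most $C^m$ terms with $m$ integrations. After rescaling, each is a monomial of degree $m$ in $z$ times an integral over $[0,1]^m$, with weight at most $1$, of a product of $O(m)$ components of $\Xi$. The arguments of these components are the corresponding coordinates multiplied by numbers in $[0,1]$.

Let Goursat data $\Gamma$ be given. For small $\varepsilon$, the map $\Xi\mapsto\Gamma-\mathcal N(\Xi)$ is a contraction of the unit ball about $\Gamma$ in the uniform norm on $|z_i|\le\varepsilon$.

It remains to check that the fixed point is smooth. Differentiate $\mathcal N(\Xi)$ a total of $j$ times. The terms in which all derivatives fall on one component of $\Xi$ are bounded together by $\frac12\|\Xi\|_{C^j}$. This holds with $\varepsilon$ independent of $j$, since the scaling factors do not exceed $1$. In the other terms at most $j$ factors are differentiated, so their sum converges and is bounded in terms of $\|\Xi\|_{C^{j-1}}$. By induction on $j$, the iterates starting from $\Gamma$ are bounded in every $C^j$, and the fixed point is smooth. Its germ is unique by the contraction property. This proves our last result.

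**Theorem 3.** *For any $K$, formulas (3.1) and (3.2) give a one-to-one correspondence between germs of the functions $\mu_i$, $\psi_{ij}$, $\Lambda_{ij}$ and germs of smooth solutions of (1.1)–(1.3) at the origin.*
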